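# A short proof of Üçer's classification of genus-zero Burau stabilizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** In his study of the Alexander invariants of trigonal curves, Üçer classified the genus-zero subgroups of the Burau group that arise from modules local at $(p,t+1)$, with $p$ odd. We give a short proof that needs no enumeration of orbits. We also describe the groups by five explicit families and verify every column of his table.

## 1. Introduction

Let $\Lambda=\mathbb Z[t^{\pm1}]$, let $p$ be an odd prime, and put
$$q=-t,\qquad \lambda=q-1,\qquad [n]=\frac{q^n-1}{q-1},\qquad \omega=[p],\qquad \mathfrak m=(p,\lambda).$$
The Burau group $G=\mathrm{Bu}_3$ is generated by the scalar $t$ and the matrices
$$\sigma_1=\begin{pmatrix}q&1\\0&1\end{pmatrix},\qquad \sigma_2=\begin{pmatrix}1&0\\-q&q\end{pmatrix}.$$
For $g\in G$, write $\det g=q^{\deg g}$, and let $g_0=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)\in SL_2(\mathbb Z)$ be the value of $g$ at $q=1$. Since $(\sigma_1\sigma_2)^3=(\sigma_1\sigma_2\sigma_1)^2=t^3$, this evaluation identifies $G/\langle t\rangle$ with $\Gamma=PSL_2(\mathbb Z)$. The *genus* of a finite-index subgroup $H\subset G$ is the genus of its image $\bar H\subset\Gamma$. Its *depth* is the least $n>0$ with $t^n\in H$.

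An epimorphism $\phi\colon\Lambda^2\to A$ is the same as a row $v=(a,b)$ of generators of $A$, which we call a *pair*. The group $G$ acts on pairs on the right, and
$$H(A)=\{h\in G:(h-1)\Lambda^2\subset\ker\phi\}$$
is the stabilizer of $v$. In the other direction, put $A(H)=\Lambda^2/\sum_{h\in H}(h-1)\Lambda^2$. A nonzero module is *$\mathfrak m$-local* if a power of $\mathfrak m$ kills it.

**Theorem.** *Let $A$ be $\mathfrak m$-local, with an epimorphism $\Lambda^2\to A$. If $H(A)$ has genus zero, it is conjugate to one of the following groups.*

- **(A)** *For $N\in\{3,5,7,9\}$, $d\mid N$ and $c\in\mathbb Z/d$, the group*
$$H_{N,d,c}=\{g:\ \gamma\equiv0,\ \alpha\equiv\delta\equiv1 \pmod N,\quad \deg g+c\beta\equiv0\pmod d\}.$$
- **(B)** *$K_p\langle t^{2d}\rangle$, where $p\in\{3,5\}$, $d\in\{1,p\}$, and $K_p$ is the normal closure of $\sigma_1^p$.*
- **(C)** *The stabilizer of $(0,1)$ over $\mathbb Z/N$, where $N\in\{9,25,27\}$ and $\lambda$ is $p$ times a unit.*
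- **(D)** *The stabilizer of $(1,r)$ over $\mathbb F_3[\lambda]/(\lambda^j)$, where $j\in\{3,4\}$ and $r\in\langle q^3\rangle$.*
- **(E)** *The stabilizer of $(a,b)$ in $(\mathbb Z/9)a\oplus(\mathbb Z/3)b$, where $\lambda a=0$ and $\lambda b=\pm3a$.*

*All these groups arise in this way and have genus zero. They form the 43 conjugacy classes below, which are those of* [U1, Table 1].

| Type | Parameters | Classes | Name in [U1] | $A(H)$ | $\bar H$ | Depth |
|---|---|---|---|---|---|---|
| A | $d=1$ | 4 | $H(N,0)$ | $\Lambda/(N,\lambda)$ | $\Gamma_1(N)$ | 2 |
| A | $N=d=7;\ c=0,\pm1$ | 3 | $H_i(7,1)$ | $\Lambda/(7,\lambda^2)$ | $\Gamma_1(7)$ | 14 |
| A | $N=d=5;\ c=0,2$ | 2 | $H_i(5,1)$ | $\Lambda/(5,\lambda^2)$ | $\Gamma_1(5)$ | 10 |
| A | $N=d=5;\ c=1$ | 1 | $I(5,1)$ | $\Lambda/(\omega)$ | $\Gamma_1(5)$ | 10 |
| A | $N=d=3;\ c=0$ | 1 | $H(3,1)$ | $\Lambda/(3,\lambda^2)$ | $\Gamma_1(3)$ | 6 |
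| A | $N=d=3;\ c=\pm1$ | 2 | $I_i(3,1)$ | $\Lambda/(\omega)$ | $\Gamma_1(3)$ | 6 |
| A | $N=9,\ d=3;\ c=0$ | 1 | $H(9,1)$ | $\Lambda/(9,3\lambda,\lambda^2)$ | $\Gamma_1(9)$ | 6 |
| A | $N=9,\ d=3;\ c=\pm1$ | 2 | $I_i(9,1)$ | $\Lambda/(3\omega,\lambda\omega)$ | $\Gamma_1(9)$ | 6 |
| A | $N=d=9;\ c=0,\pm3$ | 3 | $H_i(9,2)$ | $\Lambda/(9,\lambda^2)$ | $\Gamma_1(9)$ | 18 |
| A | $N=d=9;\ c=\pm1$ | 2 | $I_i(9,2)$ | $\Lambda/(3\omega,\omega^2)$ | $\Gamma_1(9)$ | 18 |
| B | $d=1$ | 2 | $\tilde H(p)$ | $(\Lambda/\mathfrak m)^2$ | $\Gamma(p)$ | 2 |
| B | $d=p$ | 2 | $\tilde I(p)$ | $(\Lambda/(\omega))^2$ | $\Gamma(p)$ | $2p$ |
| C | $N=9$ | 2 | $H(9;t)$ | $\mathbb Z/9$ | $\Gamma_0(9)$ | 6 |
| C | $N=25$ | 4 | $H(25;t)$ | $\mathbb Z/25$ | $\Gamma_0(25)\cap\Gamma_1(5)$ | 10 |
| C | $N=27$ | 6 | $H(27;t)$ | $\mathbb Z/27$ | $27A^0$ | 18 |
| D | $j=3$ | 1 | $H'(9,1)$ | $\Lambda/(3,\lambda^3)$ | $9J^0$ | 6 |
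| D | $j=4$ | 3 | $H_i'(9,2)$ | $\Lambda/(3,\lambda^4)$ | $9J^0$ | 18 |
| E | $\pm$ | 2 | $\tilde H_i(9)$ | $\mathbb Z/9\oplus\mathbb Z/3$ | $9H^0$ | 6 |

**Previous work.** Degtyarev treated the modules killed by $t+1$ in [D1], and the specializations over fields in [D2]. The classification above is Üçer's main theorem [U1]. His thesis [U2] goes on to treat all monodromy Alexander modules. I have not consulted the thesis; the comparison here is with the arXiv version of [U1], the only proof I know.

That proof runs prime by prime and leaves its finite computations to the reader. It excludes 72 particular rings by inspection, among them $\mathbb F_3[\lambda]/(\lambda^9)$, whose projective line has 26,244 points. It also requires the orbits for about twenty further modules.

**What is new.** The proof below needs none of these computations. It rests on three observations.

1. Modulo $\lambda^2$, the Burau representation is the standard representation of $SL_2(\mathbb Z)$ times a character. This gives the single formula (A) for 21 of the 43 classes.
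2. The identity $(3\omega,\omega^2)=(\omega)\cap(9,\lambda^2)$ reduces the most involved case, of level 9, to that formula.
3. One identity between neighbouring cusps, (9) below, gives the necessary upper bounds for both $p=3$ and $p=5$.

From [U1] I keep the framework of pairs, the genus formula and the projective line, as well as the counting ideas in Steps 2 and 3. Step 4 streamlines Üçer's observation that cusps of width one are usually sparse. Local restrictions on small cusps go back to [D2]. No result of these papers is assumed.

Sections 2–4 prove that the list is complete. Section 5 proves the converse and verifies the table, whose columns are stated without derivation in [U1]. The tables of [CP] are used only to attach the labels $9H^0$, $9J^0$ and $27A^0$.

## 2. Widths and the genus

Let $v$ be a pair in an $\mathfrak m$-local module $A$, with stabilizer $H$. Moving $v$ in its orbit conjugates $H$. Multiplying $v$ by a unit does not change $H$.

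The ring $R=\Lambda/\operatorname{Ann}A$ is finite and local. Write $x\sim y$ if $x$ is a unit multiple of $y$. We often use Nakayama's lemma in the form "$x\in\mathfrak m x$ implies $x=0$".

The polynomial $[kn]/[n]=1+q^n+\dots+q^{(k-1)n}$ is a unit in $R$ when $p\nmid k$. For $k=p$, the binomial theorem gives
$$[pn]/[n]=p\cdot\text{unit}+(q^n-1)^{p-1}.\tag{1}$$
Hence there is a power $N\ge p$ of $p$ such that $[n]=0$ in $R$ exactly when $N\mid n$. The order $d$ of $q$ divides $N$. So $\langle t\rangle=\pm\langle q\rangle$ in $R^\times$, and $H$ has depth $2d$. For $p=3$ we have the identities
$$\omega=3q+\lambda^2,\qquad [9]=\omega\,(3q^3+\lambda^2\omega^2).\tag{2}$$

The action on pairs is
$$(a,b)\sigma_1^n=(q^na,\ [n]a+b),\qquad (a,b)\sigma_2^n=(a-q[n]b,\ q^nb).$$
The *width* $w$ of a pair $u$ is the least $n>0$ with $u\sigma_1^n\in\langle t\rangle u$. It divides $N$. Since $\sigma_1$ is unipotent modulo $\mathfrak m$, the scalar must be a power of $q$. So the width of $(a,b)$ divides $n$ if and only if, for some $k$,
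$$(q^n-q^k)a=0,\qquad [n]a=(q^k-1)b.\tag{3}$$

A *monogon* is a pair of width 1. By (3), its entry $b$ generates $A$. After identifying $A$ with $R$, it has the form
$$v_k=(q^k-1,\,1),\qquad\text{where }\lambda^2[k][k-1]=0.\tag{4}$$
Thus $k\equiv0$ or $1$ modulo $p$ if $\lambda^2\ne0$, and modulo $p^2$ if $\lambda^2\omega\ne0$.

A pair $u$ is *elliptic* if $u\sigma_1\sigma_2\in\langle t\rangle u$. Since $(a,b)\sigma_1\sigma_2=t(b,-a-b)$, the module is then cyclic and the pair has the form
$$(1,r),\qquad\text{where }1+r+r^2=0\text{ and } r\in\langle t\rangle.\tag{5}$$
Here $r^3=1$, so $r\in\langle q\rangle$, and reduction modulo $\mathfrak m$ gives $p=3$.

We have $\bar H\backslash\Gamma=vG/\langle t\rangle$. The element $\sigma_1\sigma_2\sigma_1$ has no fixed point on this set, because its square is $-1$ modulo $\mathfrak m$. Put $\mu=[\Gamma:\bar H]$ and $\chi=2-2\cdot\text{genus}$. The classical genus formula [Sh, Prop. 1.40] becomes
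$$\frac{\chi}{\mu}=\Big(\text{average of }\frac1w\Big)+\frac23\,(\text{proportion of elliptic pairs})-\frac16,\tag{6}$$
with the average and the proportion taken over $vG$. To compute them, we use that an equivariant map between finite transitive $G$-sets has fibres of equal size.

## 3. The groups of type (A)

Since $t^2$ has degree 4 and $d$ is odd, $H_{N,d,c}$ has image $\Gamma_1(N)$ and depth $2d$. In this section $c=2k-1$.

**Lemma 1.** *Let $N$ be a power of $p$, and let $d\mid N$. Over $\Lambda/(N,d\lambda,\lambda^2)$, the stabilizer of $v_k$ is $H_{N,d,c}$. If $\gamma\equiv0\pmod N$, then $v_kg\sim v_{k'}$, where $2k'-1\equiv\alpha^2c\pmod d$.*

*Proof.* Put $\varepsilon=\lambda/2$ and $P=\left(\begin{smallmatrix}1+\varepsilon&-\varepsilon\\ \varepsilon&1\end{smallmatrix}\right)$. Then
$$PgP^{-1}\equiv(1+\varepsilon\deg g)\,g_0\pmod{\lambda^2}.\tag{7}$$
Indeed, both sides are multiplicative and agree for $g=t$. For $g=\sigma_1$ and $g=\sigma_2$, both $Pg$ and $(1+\varepsilon)g_0P$ equal, respectively,
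$$\begin{pmatrix}1+3\varepsilon&1\\ \varepsilon&1+\varepsilon\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1+2\varepsilon&-\varepsilon\\-1-\varepsilon&1+2\varepsilon\end{pmatrix}.$$
Now $v_k=(c\varepsilon,1)P$, so
$$v_kg=(1+\varepsilon\deg g)\,(\gamma+c\alpha\varepsilon,\ \delta+c\beta\varepsilon)\,P.$$
Both claims follow by comparing coefficients. ∎

For $p=3,5$, the image of $K_p$ is $\Gamma(p)$. This is because the triangle group $(2,3,p)$ and its quotient $PSL_2(\mathbb F_p)$ have the same order, 12 or 60. Also $K_p\equiv1\pmod\omega$.

**Lemma 2.** *Let $k\equiv0$ or $1\pmod p$. For $p=3,5$, the stabilizer of $v_k$ over $\Lambda/(\omega)$ is $H_{p,p,c}$. For $p=3$, its stabilizer over $\Lambda/(3\omega,\omega^2)$ is $H_{9,9,c}$.*

*Proof.* Since $\omega\in(p,\lambda^2)$, the first stabilizer lies in $H_{p,p,c}$ by Lemma 1. It contains $K_p$, $t^{(p-1)k}\sigma_1$ and $t^{2p}$. So it has the same image and depth as $H_{p,p,c}$, and the two groups are equal.

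For $p=3$, equation (2) shows that $f\omega\in(9,\lambda^2)$ if and only if $f\in(3,\lambda^2)=(3,\omega)$. Hence $(3\omega,\omega^2)=(\omega)\cap(9,\lambda^2)$. The second stabilizer is therefore $H_{3,3,c}\cap H_{9,9,c}=H_{9,9,c}$. ∎

**Corollary 3.** *In the setting of Section 2, let $v$ be a monogon. Then $H$ has type (A) in each of these cases:*

- *$N\le5$;*
- *$N=7$ and $\lambda^2=0$;*
- *$N=9$, $3\omega=\omega^2=0$ and $\mu\ge36$.*

*Proof.* Write $v=v_k$. We have $H\supset H_{N,N,c}$. If $\lambda^2=0$, this follows from Lemma 1, since then $N\sim[N]=0$. Otherwise it follows from (4) and Lemma 2.

Moreover $\bar H=\Gamma_1(N)$. For $N=p$ this holds because $v\equiv(0,1)\pmod{\mathfrak m}$, and for $N=9$ because $\Gamma_1(9)$ has index 36. So $H=H_{N,N,c}\langle t^{2d}\rangle=H_{N,d,c}$. ∎

## 4. The list is complete

Assume that $H$ has genus zero, so that the right side of (6) is positive.

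### Step 1: $N\le5$

Here $\omega=0$, so $K_p\subset H$. Choose an epimorphism $A\to\mathbb F_p$ and move $v$ so that its image is $(0,1)$. Then $\Gamma(p)\subset\bar H\subset\Gamma_1(p)$, and $[\Gamma_1(p):\Gamma(p)]=p$. If $\bar H=\Gamma(p)$, then $H=K_p\langle t^{2d}\rangle$ has **type (B)**. Otherwise $v$ is a monogon, and $H$ has **type (A)** by Corollary 3.

From now on $N\ge7$.

### Step 2: $A$ is not cyclic

There are no monogons and no elliptic pairs. If $\rho$ is the proportion of pairs of width $p$, then (6) gives $\rho/p+(1-\rho)/p^2>1/6$. So either $p=3$ and $\rho>1/4$, or $p=5$ and $\rho>19/24$. In particular $\omega\ne0$.

As $(a,b)$ runs over $vG$, the line spanned by $a$ in $A/\mathfrak mA=\mathbb F_p^2$ takes each of its $p+1$ values equally often. So the pairs of width $p$ give at least two lines if $p=3$, and at least five if $p=5$. By (3), each such pair is of one of two kinds, according to whether $p\mid k$:
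$$\text{(i)}\ \ \omega a\in\lambda\omega A;\qquad\qquad \text{(ii)}\ \ \lambda a=0\ \text{ and }\ \omega a\sim\lambda b.$$
Two pairs of the same kind give the same line. Otherwise their first entries generate $A$. Kind (i) would then give $\omega A=\lambda\omega A$, and so $\omega=0$. Kind (ii) would give $\lambda=0$, and again $\omega=0$.

Hence $p=3$, and there are pairs $(a,b)$ of kind (ii) and $(a',b')$ of kind (i) such that $a$ and $a'$ generate $A$. By Nakayama's lemma $\omega A=R\omega a$, so $\lambda\omega=0$. Then (ii) gives $\lambda^2=0$, and (2) gives $3\lambda=0$ and $\omega=3$. Thus
$$\lambda a=0,\qquad \lambda b=\pm3a,\qquad 9a=0,\qquad 3b=3ja\ \text{ for some } j\in\mathbb Z.$$
Applying $\sigma_1^{-j}$, we may assume $3b=0$. So $A$ is a quotient of the module in (E). Since $|A/\mathfrak mA|=9$ and $3A\ne0$, it is the whole module, and $H$ has **type (E)**.

### Cyclic modules

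Now let $A=R$, and let $\Omega$ be the orbit of $(a:b)$ in the projective line $\mathbb P^1(R)$. Width and ellipticity do not change when a pair is multiplied by a unit, so they make sense on $\Omega$. The width of a point is a multiple of the length of its $\sigma_1$-orbit in $\Omega$.

If $a$ is a unit, (3) gives $q^k=q^n$ and $[n](a-\lambda b)=0$, so the width is $N$. The other points of $\Omega$ have the form $(m:1)$ with $m\in\mathfrak m$. Let $M$ be the set of these $m$. Reduction to $\mathbb P^1(\mathbb F_p)$ shows that $|\Omega|=(p+1)|M|$. If $\Omega$ has $e$ elliptic points, (6) reads
$$\frac{(p+1)\chi}{\mu}=\frac pN-\frac{p+1}6+\frac1{|M|}\Big(\sum_{m\in M}\frac1{w(m)}+\frac{2e}3\Big).\tag{8}$$

Both $\sigma_1$ and $\sigma_2^p$ permute $M$. The formulas for the action show that:

- $\sigma_1^n$ fixes $m$ if and only if $[n]\,m(m-\lambda)=0$;
- $\sigma_2^n$ sends $(m:1)$ to $(m':1)$, where $m-m'=q^{-n}[n](\lambda m+q)\sim[n]$.

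The *neighbours* of $m$ are its images under $\sigma_2^{pj}$, for $0<j<p$. Each differs from $m$ by a unit multiple of $\omega$. Subtracting the second equations in (3) for $m$ and a neighbour gives:
$$\text{if $m$ and a neighbour both have width dividing $n$, then }[n]\,\omega\sim\lambda[k]\text{ for some }k.\tag{9}$$

### Step 3: there is an elliptic point

Here $p=3$ and $N\ge9$. Take $v=(1,r)$ as in (5), with $r=q^k$. Then $[3k]=0$, so $3\mid k$ and
$$3r=-(r-1)^2\in\lambda^2\omega^2R.$$
By (2), $\omega\sim\lambda^2$ and $3\in\lambda^6R$.

Modulo $\lambda^2$ we have $v\sigma_2\sim(-\lambda,1)=v_2$. By Lemma 1, the orbit of this point in $\mathbb P^1(R/\lambda^2)$ has at most $[\Gamma:\Gamma_1(3)]=4$ elements. It therefore maps bijectively to $\mathbb P^1(\mathbb F_3)$. Hence
$$m\equiv-\lambda\pmod{\lambda^2}\quad\text{and}\quad m(m-\lambda)\sim\lambda^2\qquad\text{for all }m\in M.\tag{10}$$

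Suppose $\lambda^4\ne0$. Then $\sigma_1^3$ fixes no point of $M$, so $|M|\ge9$ and all widths are at least 9. Also $e\le3$, because a cyclic group has at most three cube roots of 1. So (8) is at most $\frac13-\frac23+\frac19+\frac29=0$, a contradiction.

Thus $\lambda^4=0$, $3=0$ and $\lambda^2\sim\omega\ne0$. This is **type (D)**.

### The remaining possibilities

Now $e=0$. Let $\theta$ be the proportion of monogons in $M$. Then (8) gives
$$0<\frac{2(p+1)}\mu\le\frac pN-\frac{p+1}6+\frac1p+\frac{p-1}p\,\theta.\tag{11}$$
Since $\theta\le1$, only the following cases are possible.

| $N$ | $7$ | $9$ | $27,81,\dots$ | $25,125,\dots$ |
|---|---|---|---|---|
| $\theta$ | $>2/9$ | $>0$ | $>1/3$ | $>3/4$ |

In each case a monogon exists. Steps 4–6 cover all of them.

### Step 4: $N\ge p^2$ and $\theta>1/p$

The $p$ translates of the set of monogons by $\sigma_2^{pj}$, for $0\le j<p$, cannot be disjoint. So two monogons are neighbours, and (9) gives $\omega\sim\lambda[k]$. Since $\omega\ne0$, Nakayama's lemma gives $p\nmid k$. So $\omega\sim\lambda$, and then $p\sim\lambda$ by (1).

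Thus $\mathfrak mR=pR$, so $R$ is a quotient of $\mathbb Z$. By (1), $[p^i]\sim p^i$, so $R=\mathbb Z/N$. The $\sigma_2$-orbit of a point $(m:1)$ has $N$ elements. Hence $M=pR$, and we may take $v=(0,1)$.

A monogon satisfies $m(m-\lambda)=0$. One factor is a unit multiple of $p$, so $p$ kills the other. There are therefore at most $2p$ monogons, and $\theta\le2p^2/N$. The lower bounds on $\theta$ leave only $N=9,27,25$. This is **type (C)**.

### Step 5: $N=7$

Suppose $\lambda^2\ne0$. By (4), the monogons in $M$ are among $0$ and $\lambda$. Apply Lemma 1 to one of them. As there are three nonzero squares modulo 7, the set $M$ contains some $m\equiv k'\lambda\pmod{\lambda^2}$ with $k'\not\equiv0,1\pmod7$.

Then $m(m-\lambda)\sim\lambda^2\ne0$, so the $\sigma_1$-orbit of $m$ consists of seven points that are not monogons. This gives $\theta\le2/9$, a contradiction. So $\lambda^2=0$, and Corollary 3 gives **type (A)**.

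### Step 6: $N=9$ and $0<\theta\le1/3$

Since $[9]=0$, equation (2) gives $3\omega\in\lambda^2\omega^3R$ and then $\omega^2\sim\lambda^2\omega$.

Suppose $\omega^2\ne0$. By (4), the monogons are again among $0$ and $\lambda$. Fix one of them. Every $\lambda[k]$ is a unit multiple of $\lambda$, $\lambda\omega$ or $0$, and by Nakayama's lemma $\omega^2$ is none of these. So (9), with $n=3$, shows that both neighbours of our monogon have width 9.

Each neighbour $m$ satisfies $m(m-\lambda)=u\omega(u\omega\pm\lambda)\sim\lambda\omega\ne0$, where $u$ is a unit. So $\sigma_1$ moves it, but fixes it modulo $\lambda\omega$. The two neighbours differ by a unit multiple of $\omega\notin\lambda\omega R$, so their $\sigma_1$-orbits are distinct. This gives at least six points of width 9 in $M$. Therefore
$$\sum_{m\in M}\frac1{w(m)}\le\frac{|M|}3+2\cdot\frac23-6\cdot\frac29=\frac{|M|}3,$$
and (8) is at most 0, a contradiction.

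So $3\omega=\omega^2=0$. Also (11) gives $8/\mu\le2\theta/3\le2/9$, that is, $\mu\ge36$. Corollary 3 gives **type (A)**. The list is complete. ∎

## 5. The converse and the table

Type (A) arises from a local module by Lemma 1. By the argument of Step 1, type (B) is the stabilizer of the standard basis of $(\Lambda/(p,d\lambda,\lambda^2))^2$. The other types are stabilizers by definition. In every case the depth is twice the order of $q$.

### 5.1. The images in $\Gamma$

Types (A) and (B) have the classical genus-zero images $\Gamma_1(N)$ and $\Gamma(p)$. For the labels we quote two facts from [CP], both up to conjugacy.

- The genus-zero congruence groups of level 9 and index at least 36 are $9H^0$, $\Gamma_1(9)$ and $9J^0$. Only $9J^0$ has elliptic points.
- The group $27A^0$ lies in $\Gamma_0(9)$ and has cusp widths $1^6,3,27$.

When $\lambda^2=0$, equation (7) shows that $\bar H$ consists of the classes of those $g_0$ that multiply $vP^{-1}$ by an element of $\langle t\rangle$.

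**(C)** Here $\langle q\rangle=1+pR$, so the monogons are all the solutions of $m(m-\lambda)=0$. Thus $\theta=1$ for $N=9,25$, and $\theta=2/3$ for $N=27$, where the other three points of $M$ have width 3. In each case (8) is positive. For $N=p^2$, the remark above shows that $\bar H$ is conjugate to $\Gamma_0(p^2)\cap\Gamma_1(p)$.

For $N=27$ we have $\langle t\rangle=R^\times$, so $\bar H\backslash\Gamma=\mathbb P^1(R)$, with cusp widths $1^6,3,27$. Reduction modulo 9 makes the modular curve a triple cover of $X_0(9)$. It is branched only over the cusp of width 9 and one of the three cusps of width 1. Such a cover is determined by its two branch points, and $\Gamma_0(3)$ normalizes $\Gamma_0(9)$ and permutes those three cusps transitively. So $\bar H$ is $27A^0$.

**(D)** The proof of (10) did not use the genus. By (10), every $m\in M$ has width 3, with $k=6$ in (3). So the average of $1/w$ is $1/6$. Since an elliptic pair exists, (6) shows that $\bar H$ has genus zero and three elliptic points. For $j=3$, the set $\Omega$ has only one elliptic point, so $\mu=3|\Omega|=12|M|\ge36$. For $j=4$ the index is at least as large.

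The normal subgroup $\{g:g_0\equiv1,\ \deg g\equiv0\pmod9\}$ lies in $H_{9,9,-1}$. By Lemma 2, it fixes the basis $(0,1),\ (0,1)\sigma_2$ over $\Lambda/(3\omega,\omega^2)$, and so it acts trivially over $R$. Hence $\bar H\supset\Gamma(9)$, and $\bar H$ is $9J^0$.

**(E)** The pair $vP^{-1}$ satisfies the same relations as $v$. So $\bar H$ is given by $\alpha\equiv1\pmod9$ and $\beta\equiv\gamma\equiv0\pmod3$. This subgroup of $\Gamma(3)$ is conjugate to $\Gamma_1(9)$ by $z\mapsto3z$. It therefore has genus zero and index 36, and it is $9H^0$.

### 5.2. The modules $A(H)$

Let $\hat A=A(H)$, with its pair $\hat v=(\hat a,\hat b)$. It maps onto the local module $A$ that realizes $H$. Since $\sigma_1^N,\sigma_2^N,t^{2d}\in H$, both $[N]$ and $q^d-1$ kill $\hat A$. Hence $q=t^{d+1}$ on both modules. It follows that each relation (3), (4) or (5) satisfied by $vg$ is also satisfied by $\hat vg$.

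If $p\nmid k$, then $[kn]$ and $[n]$ generate the same ideal modulo $[N]$. Indeed, $[n]$ divides $[kn]$, which divides $[k'kn]\equiv[n]$ when $k'k\equiv1\pmod N$.

**(A)** By Lemma 1 and (4), $\hat A$ is cyclic and is killed by $\lambda^2[k][k-1]$ whenever $2k-1\equiv\alpha^2c\pmod d$ for a unit $\alpha$. If $d=1$, or if some such $k$ is not $0$ or $1$ modulo $p$, then $\lambda^2\hat A=0$ and $\hat A=\Lambda/(N,d\lambda,\lambda^2)$.

Otherwise $p\le5$, and we may take $c=\pm1$. For $N=p$, Lemma 2 gives $\hat A=\Lambda/(\omega)$. For $N=9$, the commutator of $\sigma_1^3$ and $\sigma_2^3$ lies in $H$. Since $\sigma_i^3=1+\omega(\sigma_i-1)$, this gives
$$\omega^2\,\hat v\,(\sigma_1\sigma_2-\sigma_2\sigma_1)=0.$$
The matrix here has determinant $-q(q^2-q+1)$, and $[2](q^2-q+1)\omega=[6]$. So $\omega^2$ kills $\hat A$, and by (2) so does $3\omega$. Lemma 2 now gives $\hat A=\Lambda/(3\omega,\omega^2,q^d-1)$, as in the table.

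**(B)** We have $K_p\equiv1\pmod\omega$, and the columns of $\sigma_1^p-1$ and $\sigma_2^p-1$ span $\omega\Lambda^2$. So $\hat A=(\Lambda/(\omega,q^d-1))^2$.

**(C)** By (4), $\hat A$ is a quotient ring of $\Lambda$, with $\hat v=(0,1)$. The monogon $m=q^p-1$ gives $\lambda^2\omega=0$. The monogon $m=\lambda$ is $(0:1)\sigma_2^{-n}=(q[n]:1)$ for some $n$ divisible by $p$ exactly once. It gives $q[n]=\lambda$, so $\omega\hat A=\lambda\hat A$. Hence $\lambda^3=0$ and $\hat A$ is $\mathfrak m$-local. As in Step 4, $\hat A=\mathbb Z/N$.

**(D)** By (5), $\hat A$ is cyclic and $3r=-(r-1)^2$ on it. Relation (3) for $v\sigma_2=(1-qr,qr)$, with $n=3$ and $k=6$, gives $\lambda^2\omega=0$. So $3=\lambda^4=0$. Together with $q^d=1$, this gives $\hat A=A$.

**(E)** Relation (3) with $n=3$ and $k=\pm1$ gives $\lambda\hat a=\lambda^2\hat b=0$ and $\lambda\hat b=\pm3\hat a$. Since $\sigma_2^3\in H$, also $3\hat b=0$. So $\hat A=A$.

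### 5.3. The number of classes

The module $A(H)$ distinguishes different rows of the table, different values of $N$ or $p$, and different values of $t$ in (C).

In (A), an element conjugating $H_{N,d,c}$ to $H_{N,d,c'}$ preserves their common fixed rows $(0,*)$ in $(\mathbb Z/N)^2$, so it has $\gamma\equiv0\pmod N$. By Lemma 1, the classes correspond to $c\in\mathbb Z/d$ up to multiplication by squares of units.

In (D) and (E) we have $A=A(H)$. So conjugate groups come from pairs related by an element of $G$ and a module isomorphism.

For (D) with $j=4$, let $*$ be the involution $q\mapsto q^{-1}$. Substitution shows that Squier's form [Sq],
$$F(a,b)=ab^*-qa^*b-\lambda(aa^*+bb^*),$$
is invariant under $\sigma_1$, $\sigma_2$ and $t$. A unit $u$ multiplies it by $uu^*\equiv1\pmod\lambda$. Since $F(1,q^{3i})=i\lambda^3$, the three values of $r$ give three classes.

For (E), choose a generator $z$ of $\mathfrak mA\cong\mathbb F_3$, and write $3v=zx$ and $\lambda v=zy$ with rows $x,y\in\mathbb F_3^2$. Then $\det(x,y)$ is independent of $z$, is $G$-invariant, and equals the sign in (E). So there are two classes.

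This completes the proof of the Theorem. ∎
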